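# Derived functors in families: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich proved that if the functors in a diagram of ∞-categories have left derived functors, and these respect composition, then the derived functors assemble into a coherent diagram. The known proofs treat diagrams indexed by a simplex and then glue. We give a proof that works over any base at once and uses only the Yoneda lemma and colimits of presheaves. The same calculation gives Hinich's results on Kan extensions, adjoint families and Quillen functors.

## 1. Introduction

### 1.1. The theorem

"Category" means ∞-category, and $C(x,y)$ denotes a mapping space. A *marked* category is a category $C$ with a subcategory of marked arrows containing the equivalences. Its localization at the marked arrows is always written $q:C\to C'$. After enlarging the universe, we assume that the given categories are small.

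Fix a cocartesian fibration $E\to B$ and a marking of $E$ whose arrows lie over equivalences of $B$. For a functor $A\to B$, put $E_A=A\times_BE$, and mark the arrows that are marked in $E$ and invertible in $A$.

**The symbol $E'_A$ means $(E_A)'$: restrict first, then localize.** This defines $E'_b$ for an object $b$ of $B$, and $E'_\alpha\to[1]$ for an arrow $\alpha:a\to b$. We also write $\alpha:E_a\to E_b$ for the transport functor. The image under $q$ of the cocartesian arrow $x\to\alpha x$ is denoted $\kappa_\alpha:qx\to q\alpha x$.

Following [H, 2.3.3], we say that $\alpha$ *has a left derived functor* if $E'_\alpha\to[1]$ is a cocartesian fibration. Its fibres are always $E'_a$ and $E'_b$, as we verify in §4. The derived functor is its transport functor $\mathbf L\alpha:E'_a\to E'_b$. In this case $\kappa_\alpha$ factors, naturally in $x\in E_a$, as

$$qx\xrightarrow{\ \lambda_\alpha\ }\mathbf L\alpha\,qx\xrightarrow{\ \varepsilon_\alpha\ }q\alpha x,$$

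where $\lambda_\alpha$ is cocartesian in $E'_\alpha$ and $\varepsilon_\alpha$ lies in $E'_b$.

Suppose that $\alpha:a\to b$ and $\beta:b\to c$ have left derived functors. Let $\pi$ be the composite

$$\mathbf L\beta\,\mathbf L\alpha\,q\xrightarrow{\ \mathbf L\beta\,\varepsilon_\alpha\ }\mathbf L\beta\,q\,\alpha\xrightarrow{\ \varepsilon_\beta\,\alpha\ }q\,\beta\alpha .$$

Let $\sigma:[2]\to B$ be the triangle formed by $\alpha$ and $\beta$. Naturality of $\lambda_\beta$ gives the following identity of natural transformations in $E'_\sigma$, and hence in $E'$:

$$\kappa_{\beta\alpha}=\kappa_\beta\,\kappa_\alpha=\varepsilon_\beta\,\lambda_\beta\,\varepsilon_\alpha\,\lambda_\alpha=\pi\,\lambda_\beta\,\lambda_\alpha. \tag{1}$$

**Theorem.** *Assume that:*

- **(D1)** *every arrow of $B$ has a left derived functor;*
- **(D2)** *derived functors compose: for all composable $\alpha,\beta$, there is an equivalence $\mathbf L\beta\,\mathbf L\alpha\simeq\mathbf L(\beta\alpha)$ identifying $\pi$ with $\varepsilon_{\beta\alpha}$.*

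*Then $E'\to B$ is a cocartesian fibration, and $E'_A\to A\times_BE'$ is an equivalence for every $A\to B$.*

Thus $E'$ is classified by a functor $B\to\mathrm{Cat}$ with $b\mapsto E'_b$ and $\alpha\mapsto\mathbf L\alpha$.

This is the main result of [H], Proposition 4.5.4, where base change is asserted for $A=[1]$. Hinich phrases (D2) as follows. He views the part of $E'_\sigma$ over $\{0,2\}$ as the fibration classified by $\mathbf L\beta\,\mathbf L\alpha$, with cocartesian arrows $\lambda_\beta\lambda_\alpha$. He requires the canonical functor from $E'_{\beta\alpha}$ to this fibration to be an equivalence. That functor preserves $\kappa_{\beta\alpha}$, so by (1) his condition gives (D2).

### 1.2. Previous proofs

Hinich first proves the theorem for $B=[n]$, by induction on $n$. This uses the theorem that base change along a flat fibration preserves colimits of categories. He then writes a general $B$ as the colimit of its simplices and glues the resulting fibrations. The gluing uses straightening, descent, and the flatness of cocartesian fibrations.

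Nikolaus and Scholze had earlier proved the theorem with derived functors defined as absolute Kan extensions [NS, A.8, A.14, A.15]. Their statement includes arbitrary base change, and their proof also reduces to simplices. I know of no other proof of the general statement.

The special case in which the transport functors preserve marked arrows is treated in [H16, §2] and [Ker, Tag 02LW]. It is extended to $(\infty,2)$-categories in [AHM]. Hinich and Moerdijk [HM] extend it to locally cocartesian fibrations, again by induction over simplices and gluing.

### 1.3. What is new

The contribution is the proof. It uses no induction over simplices, no decomposition of $B$, no flat fibrations, and no straightening or descent for cocartesian fibrations. No special case of the theorem is assumed.

We compute the mapping spaces of $E'$ directly. Lemma 2 gives a condition under which a presheaf on $E$ can be localized fibre by fibre. The hypotheses supply this condition by one application of two-out-of-three.

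The iterated pushout in Lemma 2 is a form of the small object argument that goes back to Kelly [K]. Sattler and Wärn [SW] use Kelly's construction to compute mapping spaces in localizations, for the different problem of localizing the base of a fibration. The point here is to identify a fibrewise property that the pushout preserves.

The proof occupies §§3–4 and relies on the standard facts in §2. Section 5 contains complements that are not needed for it.

## 2. Standard facts

We use the following generalities; see [HTT, §5.1] and [C, §7.1].

**(F1)** Let $P(C)$ be the category of presheaves of spaces on $C$. Colimits in $P(C)$ are pointwise, and every presheaf is a colimit of representables $h_y=C(-,y)$. For $u:C\to D$, restriction $u^*$ has a left adjoint $u_!$. Both preserve colimits, and $u_!h_y=h_{uy}$.

**(F2)** Let $C$ be marked. A presheaf is *local* if it inverts the marked arrows. The functor $q$ is essentially surjective, and $q^*$ identifies $P(C')$ with the local presheaves. So local presheaves are closed under colimits, and the reflection $L=q^*q_!$ onto them preserves colimits.

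An *$L$-equivalence* is a map inverted by $L$, or equivalently by $\mathrm{Map}(-,V)$ for all local $V$. These maps satisfy two-out-of-three and are closed under colimits in the arrow category. An $L$-equivalence with local target is the reflection of its source. In particular, an $L$-equivalence between local presheaves is invertible.

**(F3)** Suppose that $u:C\to D$ preserves marked arrows, and so induces $u':C'\to D'$. Then $u^*$ preserves local presheaves, so $u_!$ preserves $L$-equivalences. For $y\in C'$, the canonical map

$$u_!q^*h_y\longrightarrow q^*h_{u'y}$$

is an $L$-equivalence. Indeed, the space of maps from either side to $q^*V$ is $V(u'y)$.

**(F4)** Let $K$ be a space. Taking colimits identifies $K$-indexed families of spaces with spaces over $K$; the inverse takes fibres. So a map of families is invertible if and only if its colimit is. Since $L$ preserves colimits, a $K$-indexed family of maps of presheaves consists of $L$-equivalences if and only if its colimit is an $L$-equivalence.

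**Notation.** Let $i_b:E_b\to E$ be the canonical functor, and write $X_b=i_b^*X$. Every marked arrow of $E$ is equivalent to one in a fibre, so $X$ is local if and only if every $X_b$ is local.

For a category $M$ over $B$, write $M(x,y)_\beta$ for the fibre of $M(x,y)$ over an arrow $\beta$ of $B$. Cocartesian lifts are functorial [HTT, 3.1.2.1], so the arrow $x\to\beta x$ is natural in $(\beta,x)\in B(b,c)\times E_b$.

## 3. Mapping spaces in the localization

Hypotheses (D1) and (D2) are not assumed in this section.

**Lemma 1.** *For $Z\in P(E_c)$ there is a natural equivalence*

$$\operatorname*{colim}_{\beta\in B(b,c)}\beta^*Z\ \xrightarrow{\ \sim\ }\ (i_{c!}Z)_b .$$

*Its $\beta$-component at $x\in E_b$ is the unit $Z(\beta x)\to(i_{c!}Z)(\beta x)$, followed by restriction along $x\to\beta x$.*

*Proof.* Both sides preserve colimits in $Z$, so we may take $Z=h_y$. The map is then $\operatorname{colim}_\beta E_c(\beta x,y)\to E(x,y)$. Its fibre over $\beta\in B(b,c)$ is $E_c(\beta x,y)\to E(x,y)_\beta$. This is invertible because $x\to\beta x$ is cocartesian. ∎

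The functors $\alpha^*$ need not preserve $L$-equivalences. We therefore make the following definition.

**Definition.** A map $s$ in $P(E_b)$ is *strong* if $\alpha^*s$ is an $L$-equivalence for every $\alpha:a\to b$. A presheaf $Z\in P(E_b)$ is *good* if $Z\to LZ$ is strong.

Strong maps are $L$-equivalences, satisfy two-out-of-three, and are closed under colimits. They are preserved by every $\beta^*$, since $\alpha^*\beta^*=(\beta\alpha)^*$. Good presheaves are closed under colimits, since $L$ preserves colimits. Finally, if $Z$ is good and $Z\to Z_1$ is strong, then $Z_1$ is good, by two-out-of-three and $LZ\simeq LZ_1$.

**Lemma 2.** *Let $X\in P(E)$, and suppose that every $X_b$ is good. Then every map $X_b\to(LX)_b$ is an $L$-equivalence.*

*Proof.* Let $U$ be the class of $L$-equivalences in $P(E)$ that are strong on every fibre. It contains the equivalences and is closed under composition and colimits. Hence it is closed under cobase change and countable composition. By (F3) and Lemma 1, each $i_{b!}$ sends strong maps into $U$.

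Form the following pushout, where $b$ runs over representatives of the objects of $B$:

$$\begin{array}{ccc}
\coprod_b i_{b!}X_b&\longrightarrow&X\\
\downarrow&&\downarrow\\
\coprod_b i_{b!}L(X_b)&\longrightarrow&X^1 .
\end{array}$$

The left map lies in $U$, so $X\to X^1$ does too. In particular, every $X^1_b$ is good. By adjunction, $X_b\to X^1_b$ factors through $L(X_b)$.

Repeat the construction to obtain $X\to X^1\to X^2\to\cdots$, and let $Y$ be the colimit. Then $X\to Y$ lies in $U$. Moreover, $Y_b$ is the colimit of

$$X_b\to L(X_b)\to X^1_b\to L(X^1_b)\to\cdots,$$

in which the local terms are cofinal. So $Y$ is local. Thus $X\to Y$ is the reflection $X\to LX$, and it is strong on every fibre. ∎

For $\beta:b\to c$ and $y\in E'_c$, composition with $\kappa_\beta$ gives a map of presheaves in $x\in E_b$,

$$\theta_\beta:\ E'_c(q\beta x,\,y)\longrightarrow E'(qx,\,y)_\beta .$$

On the right, $y$ stands for its image in $E'$. The target of $\theta_\beta$ is local.

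**Proposition 3.** *Assume that:*

- **(G)** *the presheaf $E'_c(q\beta-,y)$ is good for all $\beta:b\to c$ and $y\in E'_c$.*

*Then every $\theta_\beta$ is an $L$-equivalence, and $E'_A\to A\times_BE'$ is an equivalence for every $A\to B$.*

*Proof.* Put $X=i_{c!}q^*h_y$. By (F3), $LX=E'(q-,y)$. By Lemma 1,

$$X_b=\operatorname*{colim}_{\beta\in B(b,c)}E'_c(q\beta-,y),$$

and the map $X_b\to(LX)_b$ is $\operatorname{colim}_\beta\theta_\beta$. By (G), each $X_b$ is good. So this map is an $L$-equivalence by Lemma 2, and every $\theta_\beta$ is one by (F4).

Condition (G) involves only fibres and transport functors, so it also holds for $E_A\to A$. Let $\beta$ be an arrow of $A$, with image $\bar\beta$ in $B$. Then $\theta_{\bar\beta}$ is $\theta_\beta$ followed by

$$E'_A(qx,y)_\beta\longrightarrow E'(qx,y)_{\bar\beta}.$$

The displayed map is therefore an $L$-equivalence between local presheaves, so it is invertible. Thus $E'_A\to A\times_BE'$ is fully faithful. It is essentially surjective because $E\to E'$ is. ∎

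## 4. Proof of the theorem

**Step 1: one arrow.** Over the base $[1]$, condition (G) is automatic. If $\beta$ is an identity, the presheaf in (G) is already local. Otherwise $b=0$, and the only arrow into $b$ is the identity, so every presheaf on $E_b$ is good.

Hence Proposition 3 applies to $E_\alpha\to[1]$ for every arrow $\alpha:a\to b$ of $B$. In particular, the fibres of $E'_\alpha$ are $E'_a$ and $E'_b$.

If $\mathbf L\alpha$ exists, then in $E'_\alpha$ we have $\theta_\alpha=\lambda_\alpha^*\varepsilon_\alpha^*$, with $\lambda_\alpha^*$ invertible. Therefore

$$\varepsilon_\alpha^*:\ V(q\alpha x)\longrightarrow V(\mathbf L\alpha\,qx)\quad\text{is an $L$-equivalence in }x\in E_a \tag{2}$$

for every representable $V\in P(E'_b)$. Taking colimits, (2) holds for every $V\in P(E'_b)$.

**Step 2: base change.** Assume (D1) and (D2). Given $a\xrightarrow{\alpha}b\xrightarrow{\beta}c$ and $y\in E'_c$, the map $\pi^*$ is the following composite of maps of presheaves in $x\in E_a$:

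$$E'_c(q\beta\alpha x,\,y)\xrightarrow{\ s\ }E'_c(\mathbf L\beta\,q\alpha x,\,y)\xrightarrow{\ t\ }E'_c(\mathbf L\beta\,\mathbf L\alpha\,qx,\,y).$$

We apply (2) three times.

- For $\beta$, it says that $s$ is $\alpha^*$ applied to the reflection map of $E'_c(q\beta-,y)$.
- For $\alpha$, with $V=E'_c(\mathbf L\beta-,y)$, it says that $t$ is an $L$-equivalence.
- For $\beta\alpha$, together with (D2), it says that $\pi^*=ts$ is an $L$-equivalence.

By two-out-of-three, $s$ is an $L$-equivalence. Since $\alpha$ was arbitrary, this is (G). Proposition 3 now gives $E'_A\simeq A\times_BE'$ for all $A\to B$.

**Step 3: cocartesian arrows.** Keep the same notation, and consider

$$E'_c(\mathbf L\beta\,\mathbf L\alpha\,qx,\,y)\xrightarrow{\ \lambda_\beta^*\ }E'(\mathbf L\alpha\,qx,\,y)_\beta\xrightarrow{\ \lambda_\alpha^*\ }E'(qx,\,y)_{\beta\alpha}.$$

The first map is invertible, because $\lambda_\beta$ is cocartesian in $E'_\beta\simeq[1]\times_BE'$. By (1),

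$$\theta_{\beta\alpha}=\lambda_\alpha^*\,\lambda_\beta^*\,\pi^* .$$

Both $\theta_{\beta\alpha}$ and $\pi^*$ are $L$-equivalences. So $\lambda_\alpha^*$ is an $L$-equivalence between local presheaves, and hence is invertible.

This holds for all $\beta$ and $y$, which says exactly that $\lambda_\alpha:qx\to\mathbf L\alpha\,qx$ is cocartesian for $E'\to B$. Every object of $E'$ over $a$ is equivalent to some $qx$. So $E'\to B$ is a cocartesian fibration. ∎

## 5. Complements

In §§5.1–5.2, $f:C\to D$ is an arbitrary functor between marked categories, and $E\to[1]$ is the cocartesian fibration with transport $f$. The statements about right derived functors are dual.

### 5.1. Kan extensions

A Kan extension is *absolute* if it is preserved by postcomposition with every functor to a locally small category.

**Proposition 4.** *For $g:C'\to D'$ and $\varepsilon:gq\to qf$, the following are equivalent.*

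1. *$\mathbf Lf$ exists, and $(g,\varepsilon)\simeq(\mathbf Lf,\varepsilon_f)$.*
2. *The map $\varepsilon^*:V(qf-)\to V(gq-)$ is an $L$-equivalence for every $V\in P(D')$.*
3. *$(g,\varepsilon)$ is an absolute right Kan extension of $qf$ along $q$.*

The second condition is an exactness condition in the sense of Guitart [G].

*Proof.* *1 ⇒ 2.* This is formula (2).

*2 ⇒ 1.* Both $\varepsilon^*$ and $\theta_f$ are reflection maps of $D'(qf-,y)$, naturally in $y$. So there is an equivalence $D'(gqx,y)\simeq E'(qx,y)$, natural in $x$ and $y$, that carries $\varepsilon^*$ to $\theta_f$. By Yoneda, it is composition with natural cocartesian arrows $\lambda:qx\to gqx$ satisfying $\kappa_f=\varepsilon\lambda$.

*3 ⇒ 2.* Regard $V$ as a functor from $D'$ to the opposite of the category of spaces. It preserves the Kan extension, which means that $\varepsilon^*$ exhibits $Vg$ as $q_!(Vqf)$.

*2 ⇒ 3.* Let $t:D'\to T$ and $k:C'\to T$ be functors. By Yoneda, a transformation $kq\to l$ is the same as a map of presheaves $T(l-,z)\to T(kq-,z)$, natural in $z\in T$. The target is local. By assumption, $T(tqf-,z)\to T(tgq-,z)$ is an $L$-equivalence for every $z$. Hence

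$$\mathrm{Nat}(k,tg)\simeq\mathrm{Nat}(kq,tgq)\simeq\mathrm{Nat}(kq,tqf),$$

as required. ∎

This proves [H, Corollary 4.2] without the bifibrations of [H, §3]. It also shows that the theorem holds when derived functors are defined as absolute Kan extensions. That is the version in [NS], and it is raised as a question in the introduction of [H].

### 5.2. Existence

If $f$ preserves marked arrows, the second condition of Proposition 4 holds with $\varepsilon$ invertible. This gives [H, Proposition 4.3].

By Ken Brown's lemma, the next statement covers left Quillen functors, and so gives [H, Corollary 4.4.2]. Functorial factorizations are not needed.

**Proposition 5.** *Let $C$ be a model category, marked by its weak equivalences. If $f$ sends weak equivalences between cofibrant objects to marked arrows, then $\mathbf Lf$ exists.*

*Proof.* Let $j:C_0\to C$ be the full subcategory of cofibrant objects. Let $j_*$ be the right adjoint of $j^*$, so that $j^*j_*=\mathrm{id}$.

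We use simplicial resolutions, as in [DK]. For $x\in C$, choose a Reedy trivial fibration $\tilde x_\bullet\to x$ from a Reedy cofibrant simplicial object to the constant one. For cofibrant $c$, the map $C(c,\tilde x_\bullet)\to C(c,x)$ is a trivial Kan fibration. So $j^*h_x=\operatorname{colim}_n h_{\tilde x_n}$. All structure maps of $\tilde x_\bullet$ are weak equivalences, so for local $Y\in P(C_0)$ we get

$$(j_*Y)(x)=\lim_nY(\tilde x_n)=Y(\tilde x_0).$$

A weak equivalence $x\to z$ lifts to a weak equivalence $\tilde x_0\to\tilde z_0$. Hence $j_*Y$ is local.

For local $V\in P(C)$, the unit $V\to j_*j^*V$ is therefore a map of local presheaves. It is invertible on $C_0$, so it is invertible everywhere. By adjunction, every map inverted by $j^*$ is an $L$-equivalence.

Now take $X=D'(qf-,y)$. Since $j^*X$ is local, $X\to j_*j^*X$ is the reflection map of $X$. By Step 1, so is $\theta_f$. Thus $\theta_f$ is invertible at every cofibrant $c$, which means that $\kappa_f:qc\to qfc$ is cocartesian. Every object of $C'$ is equivalent to such a $qc$. ∎

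**Remark.** In [H], the case of Quillen functors is deduced from Proposition 4.4.1, which needs a correction. It asserts that $\mathbf Lf$ exists whenever there is a functor $i:C_0\to C$, with $C_0$ marked by pullback, such that:

- $fi$ preserves marked arrows;
- $i':C_0'\to C'$ is an equivalence;
- $qf$ has a right Kan extension $(g,\varepsilon)$ along $q$, and $\varepsilon i$ is invertible.

Here is a counterexample. Let $C=\{u\to w\leftarrow v\}$ with all arrows marked, and let $D=[1]$ with only identities marked. Put $f(u)=f(v)=0$, $f(w)=1$ and $C_0=\{u\}$. Then $C'$ is a point and the Kan extension is $\lim f=0=f(u)$, so all three conditions hold. However, Proposition 3 gives

$$E'(qu,0)=\operatorname*{colim}_{C^{\mathrm{op}}}D(f-,0)=*\sqcup_\varnothing *,$$

which has two points. No mapping space of $D$ has two points, so $E'\to[1]$ is not cocartesian. By Proposition 4, the assertion becomes true if the Kan extension is required to be absolute.

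### 5.3. Adjoint families

In the situation of the theorem, suppose that $E\to B$ is also cartesian and that the right adjoints of the transport functors have right derived functors. The latter means that every $E'_\alpha\to[1]$ is cartesian.

By base change, $E'\to B$ is then locally cartesian. In a cocartesian fibration, every locally cartesian arrow is cartesian [Ker, Tag 05Q8]. So $E'\to B$ is both cartesian and cocartesian, that is, it is a family of derived adjunctions. This is [H, 4.5.5].

### 5.4. Locally cocartesian fibrations

Suppose that $E\to B$ is only locally cocartesian, but that its transport functors preserve marked arrows. Lemma 1 and its proof still apply, because the pullback of $E$ to $B(b,c)\times[1]$ is cocartesian.

The lemma shows that the presheaf $X$ in the proof of Proposition 3 is already local. Hence every $\theta_\beta$ is invertible, with no need for Lemma 2. Taking $\beta=\mathrm{id}$ shows that the fibres of $E'\to B$ are the categories $E'_b$. For general $\beta$, it shows that $\kappa_\beta$ is locally cocartesian. This recovers the main localization theorem of [HM].

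## References

- **[AHM]** F. Abellán, R. Haugseng, L. Martini, *Free fibrations, lax colimits and Kan extensions for (∞,2)-categories*, arXiv:2602.07604.
- **[C]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- **[DK]** W. G. Dwyer, D. M. Kan, *Function complexes in homotopical algebra*, Topology 19 (1980).
- **[G]** R. Guitart, *Relations et carrés exacts*, Ann. Sci. Math. Québec 4 (1980).
- **[H]** V. Hinich, *So, what is a derived functor?*, Homology Homotopy Appl. 22 (2020); arXiv:1811.12255. Statements and numbering refer to the arXiv version.
- **[H16]** V. Hinich, *Dwyer–Kan localization revisited*, Homology Homotopy Appl. 18 (2016); arXiv:1311.4128.
- **[HM]** V. Hinich, I. Moerdijk, *Localization of lax symmetric monoidal categories*, arXiv:2509.03450.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
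- **[K]** G. M. Kelly, *A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on*, Bull. Austral. Math. Soc. 22 (1980).
- **[Ker]** J. Lurie, *Kerodon*, https://kerodon.net.
- **[NS]** T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018); arXiv:1707.01799.
- **[SW]** C. Sattler, D. Wärn, *A synthetic construction of universal cocartesian fibrations*, arXiv:2603.28688.
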